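\documentclass[english]{revtex4}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{babel}
\begin{document}

\title{Sharp Temperature Bounds for Black Holes with Two Horizons and Effective String Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the right and left thermodynamical systems built from the two horizons of a stationary, circularly symmetric anti-de Sitter black hole in (2+1) dimensions, with arbitrary matter obeying the dominant energy condition. We prove that the Hawking temperature never exceeds the harmonic mean of the two temperatures that the Cardy formula assigns to these systems, and that the left temperature never exceeds its Cardy value. Either equality forces the rotating BTZ solution. For corotating horizons we obtain a stronger bound, saturated by the whole three-parameter charged BTZ family. We also find the exact range of the ratio of the left and right temperatures in causal nonlinear electrodynamics. The method extends to static black holes in higher dimensions, where the Reissner-Nordstr\"om solution is the hottest one with given horizon areas.
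\end{abstract}
\maketitle

\section{Introduction}

The work of Bekenstein and Hawking \cite{bek,haw} assigns an entropy $S_{+}$ and a temperature $T_{H}=T_{+}$ to an event horizon. In the standard families with an inner horizon, both horizons satisfy a first law,
\begin{equation}
dM=T_{\pm}dS_{\pm}+\Omega_{\pm}dJ+\Phi_{\pm}dQ,\label{first}
\end{equation}
with $T_{-}<0$. Cveti\v{c} and Larsen \cite{CL} and Wu \cite{wu} observed that the combinations
\begin{equation}
S_{R,L}=S_{+}\pm S_{-},\qquad\frac{1}{T_{R,L}}=\frac{1}{T_{+}}\pm\frac{1}{T_{-}}\label{RL}
\end{equation}
behave like the right and left movers of an effective string. Larra\~{n}aga \cite{larr}, whose labels we follow, carried out this construction for the charged BTZ black hole and found that $2/T_{H}=1/T_{R}+1/T_{L}$.

That identity follows from (\ref{RL}) for any solution. What tests the string picture is the sign and size of $T_{R}$ and $T_{L}$ at given entropies. These have been computed for many explicit solutions \cite{larr2,det,CLZ,CGLP,HG,WMW}, but we know of no result that controls them without solving the field equations. Energy conditions are known to limit the number of horizons \cite{YCL} and to bound $T_{H}$ \cite{visser,hayward,GPP,LLY}. Those temperature bounds, however, do not involve the inner horizon.

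Here we compare a general black hole with a string of the same entropies. In units with $8G=1$, the horizon entropies are $S_{\pm}=4\pi r_{\pm}$ and the Brown-Henneaux central charge is $c=12l$ \cite{BH}, where $l$ is the anti-de Sitter radius. The Cardy formula $S_{R,L}/2=\pi^{2}lc\,\Theta_{R,L}/3$ defines the string temperatures
\begin{equation}
\Theta_{R,L}=\frac{r_{+}\pm r_{-}}{2\pi l^{2}},\label{cardy}
\end{equation}
which equal $T_{R,L}$ for the rotating BTZ black hole \cite{BTZ,strom}. We will prove that, for any matter obeying the dominant energy condition,
\begin{equation}
\frac{2}{T_{H}}\geq\frac{1}{\Theta_{R}}+\frac{1}{\Theta_{L}},\qquad T_{L}\leq\Theta_{L},\label{main}
\end{equation}
and that either equality holds only for rotating BTZ. When $\Omega_{+}=\Omega_{-}=\Omega$, we will sharpen the first inequality to
\begin{equation}
T_{H}\leq\left(1-l^{2}\Omega^{2}\right)\frac{r_{+}^{2}-\mathcal{L}}{2\pi l^{2}r_{+}},\qquad\mathcal{L}=\frac{r_{+}^{2}-r_{-}^{2}}{2\ln(r_{+}/r_{-})},\label{main2}
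\end{equation}
whose right side is the temperature of the charged BTZ black hole. We will also give matching lower bounds for (\ref{main}), sharp bounds on $T_{L}/T_{R}$ in nonlinear electrodynamics, and a version of (\ref{main2}) in higher dimensions.

\section{Black Holes with Two Horizons in (2+1) Dimensions}

We write the field equations as $G_{\mu\nu}-g_{\mu\nu}/l^{2}=\mathcal{T}_{\mu\nu}$, with $8\pi G$ absorbed in the stress tensor. In ingoing coordinates, a stationary and circularly symmetric line element is
\begin{equation}
ds^{2}=2\,dv\,d\lambda+h,\qquad h=-\Delta\,dv^{2}+r^{2}\left(d\varphi-\omega\,dv\right)^{2},
\end{equation}
where $\Delta$, $r$ and $\omega$ depend on $\lambda$. We regard $h$ as a $2\times2$ matrix, with $\det h=-r^{2}\Delta$. Define $u$ by $du=2r\,d\lambda$, and let a prime denote $d/du$. Away from the zeros of $\Delta$, a shift of $v$ and $\varphi$ by functions of $u$ gives $ds^{2}=h-du^{2}/(4\det h)$, which is Cl\'ement's parametrization \cite{clem1}. Our assumptions are the following.
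\begin{itemize}
\item[(i)] For $u\geq u_{-}$ the metric is smooth and $r>0$. The function $\Delta$ has exactly two zeros $u_{-}<u_{+}$, both simple, and is positive for $u>u_{+}$.
\item[(ii)] As $u\to\infty$, $h'\to\eta=-dv^{2}/l^{2}+d\varphi^{2}$. This normalizes time at infinity and allows the logarithms produced by electric charge.
\item[(iii)] $\mathcal{T}_{\mu\nu}$ obeys the dominant energy condition.
\end{itemize}
The horizons have angular velocities $\Omega_{\pm}=\omega(u_{\pm})$ and surface gravities $\kappa_{\pm}=2\pi T_{\pm}=\frac{1}{2}d\Delta/d\lambda$. It is convenient to put
\begin{equation}
b=r^{2},\qquad b_{\pm}=r_{\pm}^{2},\qquad K_{\pm}=|\kappa_{\pm}|r_{\pm}=\mp(\det h)'(u_{\pm}).\label{K}
\end{equation}

Let $\rho=-\mathcal{T}^{u}{}_{u}$. Between the horizons this is the energy density seen by observers orthogonal to the Killing orbits. In that region put $V=\sqrt{\det h}$ and introduce the proper time by $du=-2Vd\tau$. The orbits have extrinsic curvature $\mathcal{K}=-Vh^{-1}h'$. The constraints give $\mathcal{T}_{ua}=0$ and $\det\mathcal{K}=\rho-1/l^{2}$, and the evolution equation is
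\[
\frac{1}{V}\frac{d}{d\tau}\left(V\mathcal{K}^{a}{}_{b}\right)=\mathcal{T}^{a}{}_{b}-\left(\mathcal{T}^{c}{}_{c}-\rho+\frac{2}{l^{2}}\right)\delta_{b}^{a},
\]
with $a,b,c$ running over $v,\varphi$. Its left side equals $2\det(h')\,\mathbf{1}+2(\det h)h^{-1}h''$. Therefore
\begin{align}
\det(h') & =\rho-\frac{1}{l^{2}},\label{E1}\\
2(\det h)\,h''_{ab} & =\mathcal{T}_{ab}-\left(\mathcal{T}^{c}{}_{c}+\rho\right)h_{ab}.\label{E2}
\end{align}
The same calculation, with proper distance in place of $\tau$, gives these equations outside the black hole.

Let $X$ be a constant combination of $\partial_{v}$ and $\partial_{\varphi}$ which is spacelike at a given point. Let $Y$ be a unit vector tangent to the orbit and orthogonal to $X$, and let $\nu$ be the unit normal to the orbit. Then $N=Y+\nu$ is null in both regions, and (\ref{E2}) gives
\begin{equation}
h''(X,X)=-\frac{h(X,X)}{2|\det h|}\,\mathcal{T}(N,N)\leq0.\label{conc}
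\end{equation}
By continuity, $h''(X,X)\leq0$ also when $X$ is null. Between the horizons every $X$ is spacelike, so $h$ is a concave matrix function of $u$ there.

We now show that the light cones open monotonically outside the black hole (see \cite{HK,raey} for related uses of the null energy condition). The vector $X=\partial_{v}+s\partial_{\varphi}$ has norm $b(s-s_{+})(s-s_{-})$, with $s_{\pm}=\omega\pm\sqrt{\Delta}/r$. Differentiating twice at fixed $s$ and then putting $s=s_{+}$, we find from (\ref{conc})
\[
b(s_{+}-s_{-})\,s_{+}''+2\left[b'(s_{+}-s_{-})-bs_{-}'\right]s_{+}'\geq0.
\]
Thus $s_{+}'$, multiplied by a positive integrating factor, is nondecreasing. Since $s_{+}'>0$ just outside the horizon, it is positive for all $u>u_{+}$. In the same way $s_{-}'<0$. By (ii), $s_{\pm}\to\pm1/l$, and hence
\[
-1/l<s_{-}<\Omega_{+}<s_{+}<1/l.
\]
It follows that any $X$ with $\eta(X,X)>0$ is spacelike for all $u>u_{-}$. Its norm is then concave in $u$, so that
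\begin{equation}
h'(X,X)\geq\eta(X,X)\qquad\text{for }u\geq u_{-}.\label{slope}
\end{equation}
Taking $X=\partial_{\varphi}$ gives $b'\geq1$, and therefore
\begin{equation}
U\equiv u_{+}-u_{-}\leq b_{+}-b_{-}.\label{U}
\end{equation}

We will need two classes of examples. The first is
\begin{equation}
h=-m(u)\,dv^{2}-2j\,dv\,d\varphi+u\,d\varphi^{2},\label{fam}
\end{equation}
with $j$ constant, for which $\Delta=m+j^{2}/u$. By (\ref{E1}) and (\ref{E2}), the eigenvalues of $\mathcal{T}^{\mu}{}_{\nu}$ are $(-\rho,-\rho,p)$, where
\begin{equation}
\rho=\frac{1}{l^{2}}-m',\qquad2u\rho'=-(\rho+p).\label{famT}
\end{equation}
Rotating BTZ is the case $\rho=0$. Static charged BTZ has $j=0$ and
\begin{equation}
\Delta=\frac{r^{2}}{l^{2}}-M-\frac{Q^{2}}{2}\ln\frac{r}{l},\label{cBTZ}
\end{equation}
and the horizon conditions give $Q^{2}l^{2}/4=\mathcal{L}$.

The second class is obtained from a static solution, written in coordinates $\tilde{v},\tilde{\varphi}$, by the boost
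\begin{equation}
\tilde{v}=\gamma(v-l^{2}\Omega\varphi),\qquad\tilde{\varphi}=\gamma(\varphi-\Omega v),\qquad\gamma^{-2}=1-l^{2}\Omega^{2},\label{boost}
\end{equation}
after which $\varphi$ is given the period $2\pi$. The boost multiplies $r_{\pm}$ by $\gamma$, divides $\kappa_{\pm}$ by $\gamma$, and gives $\Omega_{+}=\Omega_{-}=\Omega$. Applied to (\ref{cBTZ}), it produces the rotating charged BTZ black hole \cite{clem2,MTZ}, for which
\begin{equation}
K_{+}=\frac{b_{+}-\mathcal{L}}{\gamma^{2}l^{2}},\qquad K_{-}=\frac{\mathcal{L}-b_{-}}{\gamma^{2}l^{2}}.\label{Kch}
\end{equation}

\section{R-System Thermodynamics}

The R-system is controlled by the ratio $\sigma=|\kappa_{-}|/\kappa_{+}$. Indeed, $T_{L}$ is always positive and
\begin{equation}
\frac{T_{L}}{T_{R}}=\frac{\sigma-1}{\sigma+1}.\label{ratio}
\end{equation}
We will see that the dominant energy condition does not fix the sign of $\sigma-1$, so a condition on the matter is needed.

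Consider a nonlinear electrodynamics with energy density $\mathcal{H}(D)$, where $D$ is the electric displacement and $\mathcal{H}_{D}>0$. Its static electric black holes have the form (\ref{fam}), with $j=0$, $D\propto1/r$, $\rho=\mathcal{H}$ and $p=D\mathcal{H}_{D}-\mathcal{H}$. The theory is dual to a scalar with Lagrangian $-\mathcal{H}(|\partial\psi|)$. Expanding this Lagrangian to second order shows that small waves travel in the angular direction with squared speed
\[
w=\frac{D\mathcal{H}_{DD}}{\mathcal{H}_{D}}=\frac{dp}{d\rho}.
\]
We call the theory causal if $0\leq w\leq1$, which excludes gradient instabilities and superluminal waves. Maxwell theory has $w=1$. Consequences of causality for four-dimensional black holes are studied in \cite{RT}.

Put $y=\Delta'=1/l^{2}-\rho$, so that $\kappa_{\pm}=r_{\pm}y(u_{\pm})$. Equation (\ref{famT}) gives $y'>0$ and $2uy''+(3+w)y'=0$. Hence, for any constant $w_{0}>-1$,
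\[
\left(u^{(3+w_{0})/2}y'\right)'=\tfrac{1}{2}(w_{0}-w)\,u^{(1+w_{0})/2}y'.
\]
If $w\leq w_{0}$ between the horizons, this says that $y$ is a convex function of $x=u^{-(1+w_{0})/2}$. It then lies below its chord,
\[
y\leq\frac{y(u_{+})(x_{-}-x)+y(u_{-})(x-x_{+})}{x_{-}-x_{+}},\qquad x_{\pm}=x(u_{\pm}).
\]
The integral of $y=\Delta'$ from $u_{-}$ to $u_{+}$ vanishes. Writing $\bar{x}$ for the average of $x$ with respect to $du$ on this interval, we obtain
\begin{equation}
\sigma\leq\sigma_{w_{0}}\equiv\frac{r_{-}}{r_{+}}\,\frac{x_{-}-\bar{x}}{\bar{x}-x_{+}}.\label{sig}
\end{equation}
The inequality is reversed if $w\geq w_{0}$. In either case, equality holds exactly when $w=w_{0}$ throughout the interval. For $w_{0}=0$ we have $\bar{x}=2/(r_{+}+r_{-})$, and for $w_{0}=1$ we have $\bar{x}=1/\mathcal{L}$. The ratios $\sigma$ and $r_{+}/r_{-}$ are unchanged by (\ref{boost}). Therefore, \emph{every static or boosted electric black hole of a causal theory satisfies}
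\begin{equation}
1\leq\frac{|T_{-}|}{T_{+}}\leq\frac{r_{+}}{r_{-}}\,\frac{\mathcal{L}-r_{-}^{2}}{r_{+}^{2}-\mathcal{L}},\label{Rres}
\end{equation}
\emph{and $T_{R}$ is positive and finite unless $w$ vanishes identically between the horizons.}

The upper limit is the charged BTZ value. For any radii and any constant $w_{0}$, the choice $\rho=x/(l^{2}\bar{x})$ gives a black hole of the theory $\mathcal{H}\propto D^{1+w_{0}}$ with $\sigma=\sigma_{w_{0}}$. By continuity in $w_{0}$, the whole range (\ref{Rres}) is attained. The solutions with $-1<w_{0}<0$ obey (i)--(iii) but have $\sigma<1$, that is, $T_{R}<0$. Thus the positivity of both temperatures, verified for many families in \cite{CGLP}, is not a consequence of the dominant energy condition.

Finally, define effective central charges by $c_{R,L}=c\,\Theta_{R,L}/T_{R,L}$. As in \cite{CLZ}, they agree exactly when $T_{+}S_{+}=|T_{-}|S_{-}$, or $\sigma=r_{+}/r_{-}$. Since $\mathcal{L}<(b_{+}+b_{-})/2$, the upper limit in (\ref{Rres}) is smaller than $r_{+}/r_{-}$. All these causal black holes therefore have $0\leq c_{R}/c_{L}<1$, and charged BTZ has the largest ratio.

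\section{L-System Thermodynamics}

We return to general matter. The temperature of the L-system is given by
\begin{equation}
\frac{1}{T_{L}}=2\pi\left(\frac{r_{+}}{K_{+}}+\frac{r_{-}}{K_{-}}\right),\label{TL}
\end{equation}
so it is enough to estimate $K_{\pm}$. Let $p_{1},p_{2}$ be the principal pressures between the horizons. Using $(\det h)''=2\det(h')+(\det h)\,\mathrm{tr}(h^{-1}h'')$ and equations (\ref{E1}) and (\ref{E2}), we find
\[
(\det h)''=-\frac{2}{l^{2}}+\rho-\frac{p_{1}+p_{2}}{2}.
\]
Since $\det h$ vanishes at both horizons, an integration by parts gives
\begin{equation}
K_{\pm}=\frac{U}{l^{2}}-\frac{1}{U}\int_{u_{-}}^{u_{+}}|u-u_{\mp}|\left(\rho-\frac{p_{1}+p_{2}}{2}\right)du.\label{sum}
\end{equation}
The integrand is nonnegative by (iii), and so $K_{\pm}\leq U/l^{2}$.

For a lower bound we use the concavity of $h$. With $\theta=(u-u_{-})/U$, it gives $h\geq\theta h(u_{+})+(1-\theta)h(u_{-})$, where $h(u_{\pm})=b_{\pm}(d\varphi-\Omega_{\pm}dv)^{2}$. The determinant is monotone on nonnegative matrices, so
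\[
\det h\geq\theta(1-\theta)\,b_{+}b_{-}(\Omega_{+}-\Omega_{-})^{2}.
\]
Comparing slopes at the endpoints gives $K_{\pm}\geq b_{+}b_{-}(\Omega_{+}-\Omega_{-})^{2}/U$. Together with (\ref{U}), the two estimates become
\begin{equation}
\epsilon^{2}\,\frac{b_{+}-b_{-}}{l^{2}}\leq K_{\pm}\leq\frac{b_{+}-b_{-}}{l^{2}},\qquad\epsilon=\frac{l\,r_{+}r_{-}|\Omega_{+}-\Omega_{-}|}{r_{+}^{2}-r_{-}^{2}}.\label{Kbounds}
\end{equation}
In particular, $\epsilon\leq1$.

Suppose that the upper bound holds with equality at one of the horizons. Then (\ref{U}) is an equality, so $b'=1$ between the horizons. As $b'$ is nonincreasing and tends to $1$, we have $b'=1$ for all $u\geq u_{-}$. By (\ref{conc}), the quadratic form $h''$ is nonpositive near $\partial_{\varphi}$. It vanishes on $\partial_{\varphi}$, and hence $h''_{v\varphi}=0$ as well. Condition (ii) then shows that $h$ has the form (\ref{fam}), after a shift of $u$.

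Equality in (\ref{sum}) also requires $p_{1}=p_{2}=\rho$. For the metrics (\ref{fam}) one of these pressures is $-\rho$, so $\rho=0$ between the horizons. Outside, $\rho$ is nonnegative and, by (\ref{famT}), nonincreasing. It therefore vanishes everywhere and the solution is rotating BTZ. Conversely, rotating BTZ saturates both upper bounds.

The lower bound is attained for all radii and every $0<\epsilon\leq1$. In (\ref{fam}), take $j=\epsilon r_{+}r_{-}/l$ and $m=\epsilon^{2}(u-b_{+}-b_{-})/l^{2}$ up to some $u_{1}>b_{+}$. Beyond $u_{1}$, let $\rho$ decrease smoothly from $(1-\epsilon^{2})/l^{2}$ towards zero, with $-\rho\leq u\rho'\leq0$. By (\ref{famT}), conditions (i)--(iii) hold. For $u\leq u_{1}$ we have $\Delta=\epsilon^{2}(u-b_{+})(u-b_{-})/(l^{2}u)$ and $\omega=j/u$, which gives equality.

Inserting (\ref{Kbounds}) in (\ref{TL}), we conclude that \emph{every black hole obeying (i)--(iii) satisfies}
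\begin{equation}
\epsilon^{2}\,\Theta_{L}\leq T_{L}\leq\Theta_{L},\label{Lres}
\end{equation}
\emph{with equality on the right only for rotating BTZ.} Equivalently, $c_{L}\geq c$.

This result can be integrated along any family that obeys both first laws (\ref{first}). At fixed $J$ and $Q$ we have $dM=T_{L}dS_{L}$, and (\ref{Lres}) gives $d(S_{L}^{2})/dM\geq16\pi^{2}l^{2}$. If the family starts from an extremal solution of mass $M_{0}$, where $S_{L}=0$, then
\begin{equation}
S_{+}-S_{-}\geq4\pi l\sqrt{M-M_{0}}.
\end{equation}
The right side is the Cardy value of $S_{L}$ for the same energy above extremality.

\section{The R,L-Systems and the Hawking Temperature}

The harmonic mean of the string temperatures (\ref{cardy}) is $\Theta_{H}=(b_{+}-b_{-})/(2\pi l^{2}r_{+})$. Hence (\ref{Kbounds}) shows that \emph{every black hole obeying (i)--(iii) satisfies}
\begin{equation}
\epsilon^{2}\,\Theta_{H}\leq T_{H}\leq\Theta_{H},\label{Hres}
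\end{equation}
\emph{with equality on the right only for rotating BTZ.} This completes the proof of (\ref{main}).

Static and boosted black holes have $\epsilon=0$, and for them (\ref{Hres}) is not optimal. Assume from now on only that $\Omega_{+}=\Omega_{-}=\Omega$. The function $\omega$ need not be constant. We showed above that $l|\Omega|<1$, so $\gamma$ is defined by (\ref{boost}). Both horizons are generated by $\xi=\partial_{v}+\Omega\partial_{\varphi}$. Between them, define
\[
A=h(\xi,\xi),\qquad C=h(\xi,\partial_{\varphi}),\qquad B=b-\frac{C^{2}}{A}=\frac{\det h}{A}.
\]
At each horizon $A$ has a simple zero and $C$ vanishes. Therefore $B$ is smooth on $[u_{-},u_{+}]$, with $B(u_{\pm})=b_{\pm}$, and (\ref{K}) gives $BA'=\mp K_{\pm}$ at $u_{\pm}$.

Let $X_{s}=\partial_{\varphi}+s\xi$. Then $B=\min_{s}h(X_{s},X_{s})$ is a minimum of concave functions, so it is concave. At the outer horizon $A'<0$, and
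\begin{equation}
B'(u_{+})=b'-\frac{C'^{2}}{A'}=\max_{s}h'(X_{s},X_{s})\geq\gamma^{2}.\label{Bslope}
\end{equation}
The last step uses (\ref{slope}) for $s=l^{2}\Omega\gamma^{2}$, where $\eta(X_{s},X_{s})=\gamma^{2}$. By concavity, $B'\geq\gamma^{2}$ on the whole interval.

In the basis formed by $\xi$ and the vector $X_{s}$ orthogonal to it, equations (\ref{E1}) and (\ref{conc}) read
\[
A'B'-A^{2}\left[(C/A)'\right]^{2}=\rho-\frac{1}{l^{2}},\qquad BA''=-\frac{\rho+p_{\perp}}{2},
\]
where $p_{\perp}$ is the pressure orthogonal to $\xi$. Adding them, we get
\begin{equation}
(BA')'=-\frac{1}{l^{2}}+A^{2}\left[(C/A)'\right]^{2}+\frac{\rho-p_{\perp}}{2}\geq-\frac{1}{l^{2}}.\label{komar}
\end{equation}
Integration from each horizon gives
\[
K_{-}-\frac{u-u_{-}}{l^{2}}\leq BA'\leq\frac{u_{+}-u}{l^{2}}-K_{+}.
\]
We divide by $B$ and integrate between the horizons, where $\int A'du=0$. Denoting by $\langle\cdot\rangle$ the average with weight $du/B$, we obtain
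\begin{equation}
l^{2}K_{+}\leq\langle u_{+}-u\rangle,\qquad l^{2}K_{-}\leq\langle u-u_{-}\rangle.\label{avg}
\end{equation}

The concave function $B$ lies above its chord, so $\int du/B\leq U/\mathcal{L}$, which means $\langle B\rangle\geq\mathcal{L}$. Also, $B'\geq\gamma^{2}$ implies $\gamma^{2}(u_{+}-u)\leq b_{+}-B$. Therefore
\begin{equation}
\gamma^{2}l^{2}K_{+}\leq\gamma^{2}\langle u_{+}-u\rangle\leq b_{+}-\langle B\rangle\leq b_{+}-\mathcal{L},\label{chain}
\end{equation}
which is (\ref{main2}).

By (\ref{Kch}), the rotating charged BTZ black hole attains equality. Conversely, equality in (\ref{chain}) requires $B'=\gamma^{2}$ and equality in (\ref{komar}). Then $C/A$ is a constant $-s_{0}$. The unique maximum in (\ref{Bslope}) lies at $s=s_{0}$ and has the value $\gamma^{2}$, so $s_{0}=l^{2}\Omega\gamma^{2}$. In the coordinates (\ref{boost}) this gives
\[
h=-\tilde{\Delta}\,d\tilde{v}^{2}+\tilde{r}^{2}d\tilde{\varphi}^{2},\qquad\tilde{\Delta}=-\gamma^{2}A,\qquad\tilde{r}^{2}=B/\gamma^{2},
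\]
with $(\tilde{r}^{2})'=1$ and $(\tilde{r}^{2}\tilde{\Delta}')'=1/l^{2}$. The solution is (\ref{cBTZ}), and $Q^{2}>0$ because $\tilde{\Delta}$ has two zeros. Thus, \emph{among all corotating black holes obeying (i)--(iii) with given $S_{R}$, $S_{L}$ and $\Omega$, the charged BTZ black hole is the hottest. Any other solution with the same temperature coincides with it between the horizons.}

The estimates (\ref{avg}) also sharpen the bound on the L-system. Put $\hat{B}=b_{+}-\gamma^{2}(u_{+}-u)\geq B$ and $b_{1}=\hat{B}(u_{-})\geq b_{-}$. Since $B'\geq\gamma^{2}$, the ratio $\hat{B}/B$ is nonincreasing. By Chebyshev's integral inequality, $\langle u-u_{-}\rangle$ is at most the corresponding average with weight $du/\hat{B}$. Evaluating the latter gives
\[
\gamma^{2}l^{2}K_{-}\leq b_{+}\left(\frac{1-e^{-z}}{z}-e^{-z}\right),\qquad z=\ln\frac{b_{+}}{b_{1}}\leq2\ln\frac{r_{+}}{r_{-}}.
\]
The derivative of the bracket is $e^{-z}(1+z+z^{2}-e^{z})/z^{2}$, which is positive for $0<z\leq1.79$. Hence $\gamma^{2}l^{2}K_{-}\leq\mathcal{L}-b_{-}$ whenever $r_{+}/r_{-}\leq2.4$. By (\ref{Kch}) and (\ref{TL}), \emph{in this range the charged BTZ black hole also maximizes $|T_{-}|$ and $T_{L}$ among corotating solutions.}

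\section{Static Black Holes in Higher Dimensions}

In $n+2\geq4$ dimensions, consider
\[
ds^{2}=-\Delta\,dv^{2}+2\,dv\,d\lambda+r^{2}d\Sigma_{k}^{2},
\]
where $d\Sigma_{k}^{2}$ is the unit $n$-sphere ($k=1$) or a flat space ($k=0$). We take $\Lambda\leq0$, with $\Lambda<0$ if $k=0$. We keep assumptions (i) and (iii), and normalize time by $\dot{r}\to1$ at infinity, where a dot denotes $d/d\lambda$. The relevant components of the Ricci tensor are
\[
R_{\lambda\lambda}=-\frac{n\ddot{r}}{r},\qquad R^{v}{}_{v}=-\frac{(r^{n}\dot{\Delta})^{\cdot}}{2r^{n}},\qquad R^{\theta}{}_{\theta}=\frac{(n-1)kr^{n-2}-(r^{n-1}\Delta\dot{r})^{\cdot}}{r^{n}},
\]
with $\theta$ any direction along $\Sigma_{k}$. The first gives $\ddot{r}\leq0$, and hence $\dot{r}\geq1$. Between the horizons, Einstein's equations give $R^{v}{}_{v}+(n-1)R^{\theta}{}_{\theta}=\rho-p+2\Lambda$, where $p$ is the tangential pressure. In terms of $Z=r^{2-n}(r^{2n-2}\Delta)^{\cdot}$, this is
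\[
\dot{Z}=f(r)-2r^{n}(\rho-p)\leq f(r),\qquad f=2(n-1)^{2}kr^{n-2}-4\Lambda r^{n}>0.
\]

At the outer horizon $Z=2\kappa_{+}r_{+}^{n}$. Using $\dot{r}\geq1$, we get
\[
Z\geq2\kappa_{+}r_{+}^{n}-\Gamma(r),\qquad\Gamma(r)=\int_{r}^{r_{+}}f(r_{1})\,dr_{1}.
\]
The integral of $r^{n-2}Z\,d\lambda$ between the horizons vanishes. Moreover $d\lambda=dr/\dot{r}$, where $1/\dot{r}$ is nondecreasing in $r$, while $\Gamma$ is decreasing. Chebyshev's inequality then gives
\begin{equation}
2\kappa_{+}r_{+}^{n}\leq\frac{\int\Gamma\,r^{n-2}d\lambda}{\int r^{n-2}d\lambda}\leq\frac{\int_{r_{-}}^{r_{+}}\Gamma\,r^{n-2}dr}{\int_{r_{-}}^{r_{+}}r^{n-2}dr}.\label{high}
\end{equation}
Equality holds exactly when $\dot{r}=1$ and $\rho=p$ between the horizons, that is, when in this region
\[
\Delta=k-\frac{2\Lambda r^{2}}{n(n+1)}-\frac{\mu}{r^{n-1}}+\frac{q^{2}}{r^{2n-2}}.
\]
The constants $\mu$ and $q^{2}$ are fixed by $r_{\pm}$, and $q^{2}>0$ because otherwise $r^{n-1}\Delta$ would be strictly increasing. Therefore, \emph{the Reissner-Nordstr\"om(-AdS) solution is the hottest black hole of this class with given $S_{R}$ and $S_{L}$.}

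In four dimensions with $\Lambda=0$, (\ref{high}) reads
\begin{equation}
\kappa_{+}\leq\frac{r_{+}-r_{-}}{2r_{+}^{2}}.
\end{equation}
When an inner horizon is present, this improves Visser's bound $\kappa_{+}\leq1/(2r_{+})$ \cite{visser} by the optimal factor $1-r_{-}/r_{+}$. Hayward's refinement \cite{hayward} uses the electric charge, whereas (\ref{high}) requires no gauge field.

\section{Conclusion}

The harmonic mean relation of \cite{larr} is an identity when the R and L temperatures are defined by the horizons. When they are defined by the Cardy formula, it becomes a sharp inequality that holds for all matter obeying the dominant energy condition, and equality characterizes rotating BTZ. The charged BTZ black hole is singled out in two further ways. It is the hottest black hole with corotating horizons, and it has the largest ratio $T_{L}/T_{R}$ allowed by causal electrodynamics.

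Our proofs assume circular symmetry (spherical or planar symmetry in higher dimensions) and nondegenerate horizons. The energy condition excludes scalar potentials that fall below the value set by $\Lambda$. We have not determined the best upper bound on $T_{H}$ at fixed $0<\epsilon<1$, nor the best bound on $T_{L}$ for corotating horizons with $r_{+}/r_{-}>2.4$. Both questions can be posed as extremal problems for the concave matrix function $h(u)$.

\end{document}
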